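\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Po}{\mathbf{P}}
\newcommand{\Eo}{\mathbf{E}}
\newcommand{\Ph}{\hat{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{The geometry of diffusion fronts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Release $n$ independent random walks from the origin of the triangular lattice, and consider the sites that they occupy at time $t$. Nolin proved that all clusters have logarithmic size when $t/n$ exceeds an explicit constant, and that below this constant the origin is surrounded by a unique front, of width $t^{2/7+o(1)}$ and length $t^{5/7+o(1)}$. We give a short proof of this theorem from standard facts on near-critical percolation. A single first-moment estimate, combined with Chernoff's bound, shows at once that the front is unique, that it fluctuates, and that it is long.
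\end{abstract}

\section{Introduction}

This paper is concerned with the boundary of a cloud of $n$ particles that leave the origin together and diffuse independently for a time $t$. The density of occupied sites decreases with the distance to the origin. Where it passes through the percolation threshold, a rough interface separates the bulk of the cloud from the space around it.

Such diffusion fronts were examined by Sapoval, Rosso and Gouyet \cite{SRG}, who modelled them by \emph{gradient percolation}, that is, independent percolation with a slowly varying parameter. A rigorous treatment became possible on the triangular lattice once Smirnov and Werner \cite{SmW} had derived the critical exponents from conformal invariance \cite{Sm}, the SLE computations of Lawler, Schramm and Werner \cite{LSW}, and Kesten's scaling relations \cite{Ke}. Nolin then determined the width and the length of the front, first for gradient percolation in a strip \cite{N1}, and then for the particle system itself \cite{N}. The main theorem of \cite{N} describes two phases, separated by an explicit constant $\lambda_c$.
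\begin{itemize}
\item In the \emph{dilute phase}, where $t/n$ stays above $\lambda_c$, all clusters have diameter $O(\log n)$.
\item In the \emph{dense phase}, where $t/n$ stays below $\lambda_c$ and $t$ is not too small, there is a unique front. It deviates from a circle by $t^{2/7+o(1)}$, and it has $t^{5/7+o(1)}$ edges.
\end{itemize}

The proof in \cite{N}, which is the only one we know, handles the dense phase by several separate arguments. The Chen--Stein bound couples the particles with an independent percolation on a set of small mass, made of two annuli and six strips, and the front is localized by circuits and crossings built in this set. Three arguments are then carried over from \cite{N1}: an exploration of extremal crossings for uniqueness, blocking crossings for the fluctuations, and a second-moment estimate for the length.

Our aim is to give a simpler proof, resting on two observations. Call a site a \emph{junction} if it has an occupied arm going well inside the cloud and a vacant arm going well outside, both staying within distance about $t^{2/7}$.
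\begin{itemize}
\item Every front passes by every junction. Now the expected number of junctions is about $t^{5/7}$, whereas a junction depends on only about $t^{4/7}$ sites. Chernoff's bound therefore produces many junctions, on both sides of the circle. This replaces all three arguments taken from \cite{N1}.
\item All error probabilities are then smaller than $e^{-t^{\kappa}}$ for some $\kappa>0$. We can thus work with a Poisson number of particles in the whole plane, and condition at the end on this number being $n$, at the cost of a factor $e\sqrt n$. This replaces the coupling, and the construction of annuli and strips that it requires.
\end{itemize}
As a by-product, we get a rate of convergence and a somewhat larger range of times.

Several ideas are borrowed. The description of the front by two-arm edges, the fact that one such edge forces uniqueness, and the first-moment computation come from \cite{N1,N}. The Poisson conditioning is classical \cite[Section 5.4]{MU}, and so is the form of Chernoff's bound that we use \cite{H,J}. What is new is the way they are combined: we count first, and deduce the geometry from the count. No result of \cite{N1,N} is used. Like the original proof, ours relies on the general theory of near-critical percolation presented in \cite{N2}; the facts needed are listed in Section \ref{ingredients}.

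\section{Setup and statement of the results}

\subsection{Description of the model}

We work on the triangular lattice with edges of length $1$, and write $(x,y)$ for the point $x+ye^{i\pi/3}$. Thus $[a,b]\times[c,d]$ is a parallelogram. The rhombus $\Lambda_k(v)=v+[-k,k]^2$ lies within Euclidean distance $2k$ of $v$. The Euclidean norm is denoted by $\|\cdot\|$, and the closed disc of radius $r$ around the origin by $S_r$. We write $f\asymp g$ when $f/g$ is bounded away from $0$ and $\infty$.

Under $\PP_{n,t}$, we run $n$ independent simple random walks from the origin for $t$ steps. The law of the endpoint of one walk is $\pi_t$. A site is \emph{occupied} if at least one walk ends there, and \emph{vacant} otherwise; we call this its colour. \emph{Clusters} are connected components of occupied sites.

Each site is the centre of a hexagon of the dual lattice. Every dual vertex belongs to $0$ or $2$ edges that separate hexagons of different colours. Since finitely many sites are occupied, these edges form disjoint simple loops, the \emph{interfaces}. The length of an interface is its number of edges. The hexagons along an interface form an occupied path on one side, and a vacant path on the other.

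\subsection{Main ingredients}\label{ingredients}

\subsubsection*{Local Central Limit Theorem}

The walk is a linear image of a symmetric, aperiodic, finite-range walk on $\mathbb{Z}^2$. By \cite[Theorem 2.3.11]{LL},
\begin{equation}\label{lclt}
\pi_t(z)=\frac{\sqrt3}{2\pi t}\,e^{-\|z\|^2/t}\big(1+O(t^{-3/4})\big)\qquad\text{uniformly for }\|z\|\le t^{9/16}.
\end{equation}
For the other sites, Hoeffding's inequality \cite{H} in the direction of $z$ gives
\begin{equation}\label{tail}
\pi_t(z)\le e^{-\|z\|^2/2t}\le e^{-t^{1/8}/2}\qquad\text{for }\|z\|>t^{9/16}.
\end{equation}

\subsubsection*{Poisson conditioning}

Let $\Po$ be the law of the model with a Poisson number of particles, of mean $n$. Under $\Po$, the sites are occupied independently, with probabilities
\[
p(z)=1-e^{-n\pi_t(z)}.
\]
There are exactly $n$ particles with probability $e^{-n}n^n/n!\ge 1/(e\sqrt n)$, and conditioning on this event gives back $\PP_{n,t}$. Hence, for every event $E$,
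\begin{equation}\label{poisson}
\PP_{n,t}(E)\le e\sqrt n\;\Po(E).
\end{equation}

\subsubsection*{Chernoff's bound for local events}

Consider finitely many events indexed by distinct sites $v$, the event indexed by $v$ depending only on $\Lambda_m(v)$. Let $X$ be the number of them that occur, let $\mu=\Eo[X]$, and let $K=(2m+1)^2$. Then, for every $a\ge\mu$,
\begin{equation}\label{chernoff}
\Po(X\le\mu/2)\le e^{-\mu/8K}\qquad\text{and}\qquad \Po(X\ge 2a)\le e^{-a/8K}.
\end{equation}
To see this, split $X=X_1+\dots+X_K$ according to the coordinates of $v$ modulo $2m+1$. Each $X_j$ is a sum of independent indicators, so that H\"older's inequality gives
\[
\Eo\big[e^{sX/K}\big]\le\prod_{j=1}^K\Eo\big[e^{sX_j}\big]^{1/K}\le \exp\big((e^s-1)\mu/K\big).
\]
Now apply Markov's inequality with $s=-1$ and $s=1$, noting that $\frac12-\frac1e$ and $3-e$ both exceed $\frac18$.

\subsubsection*{Near-critical percolation}

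Let $P_q$ be site percolation with constant parameter $q$. For $q<1/2$, the characteristic length $L(q)$ is the least $k$ such that $[0,k]^2$ has an occupied left-right crossing with $P_q$-probability at most $1/4$. An \emph{arm of length $k$} at $v$ is a path from $v$ to $\partial\Lambda_k(v)$ whose sites, except possibly the two endpoints, have the same colour. Let $\cA_k(v)$ be the event that $v$ has an arm of length $k$ of each colour. A product measure $\Ph$ is \emph{near-critical at scale $k$} if its parameters all lie in $[q,1-q]$, for some $q<1/2$ with $L(q)\ge k$.

Besides monotonicity and the Harris inequality, we use the following standard facts, due in the main to Kesten \cite{Ke} and to Smirnov and Werner \cite{SmW}. The numbering refers to the published version of \cite{N2}.

\begin{enumerate}[(P1)]
\item \emph{Russo--Seymour--Welsh bounds.} Under $P_{1/2}$, a parallelogram is crossed in a given direction by a given colour with probability bounded below in terms of its aspect ratio only.

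\item \emph{Characteristic length.} We have $L(q)=(1/2-q)^{-4/3+o(1)}$ as $q\uparrow1/2$ \cite{SmW,N2}. There are absolute constants $c_1,C_1>0$ such that, for all $q<1/2$ and $s\ge1$,
\[
P_q(0\text{ has an occupied arm of length }s)\le C_1e^{-c_1s/L(q)}.
\]
This is the exponential decay of crossing probabilities \cite[Lemma 39 and the remark after it]{N2}, since such an arm crosses the short way one of four parallelograms of size about $s/2\times 2s$.

\item \emph{Two-arm exponent} (\cite{SmW} and \cite[Theorem 27]{N2}). As $k\to\infty$, uniformly over the measures $\Ph$ that are near-critical at scale $k$,
\[
\Ph(\cA_k(0))\asymp P_{1/2}(\cA_k(0))=k^{-1/4+o(1)}.
\]

\item \emph{Separation of arms} \cite[Theorem 11]{N2}. For $\theta>0$, let $\cV_k(0)$ be the event that a neighbour of $0$ is joined, by a vacant path in $(-k,2k]\times[-k,k]$, to a vacant top-bottom crossing of $[k,2k]\times[-\theta k,\theta k]$. Let $\cO_k(0)$ be the event obtained by exchanging the colours and applying $z\mapsto-z$. There is an absolute constant $\theta\in(0,1/10]$ such that, with the same uniformity as in (P3),
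\[
\Ph\big(\cO_k(0)\cap\cV_k(0)\big)\asymp\Ph(\cA_k(0)).
\]
This is the case of two arms landing on short intervals centred at $(\pm k,0)$. The two top-bottom crossings are pieces of the crossings of the ``free spaces'' of \cite{N2}.
\end{enumerate}
We fix this $\theta$, and write $\cO_k(v)$ and $\cV_k(v)$ for the translated events. The stability and separation theorems quoted in (P3) and (P4) are those which, applied to four arms, give the exponent in (P2). See \cite{DMT} and \cite{GMM} for more recent approaches to stability and to separation.

\subsection{Statement of the results}

The Gaussian approximation of $p(z)$ equals $1/2$ on the circle of radius $r^*_{n,t}$, where
\[
\lambda_c=\frac{\sqrt3}{2\pi\log2}\qquad\text{and}\qquad r^*_{n,t}=\sqrt{t\log\frac{\lambda_cn}{t}}\quad(t<\lambda_c n).
\]

\begin{theorem}[Nolin \cite{N}]\label{main}
Let $t=t_n\to\infty$.
\begin{enumerate}[(i)]
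\item Suppose that $t\ge\lambda n$ for some $\lambda>\lambda_c$. There is $c=c(\lambda)$ such that, with $\PP_{n,t}$-probability tending to $1$, no cluster has diameter larger than $c\log n$.

\item Suppose that $t\le\lambda'n$ for some $\lambda'<\lambda_c$, and that $\log n=t^{o(1)}$. For every $\epsilon\in(0,2/7)$ there is $\kappa>0$ such that, for large $n$, the following hold with $\PP_{n,t}$-probability at least $1-e^{-t^\kappa}$.
\begin{enumerate}[(a)]
\item Exactly one interface $\gamma_n$ surrounds $\partial S_{t^\epsilon}$.
\item Every point $z$ of $\gamma_n$ satisfies $\big|\|z\|-r^*_{n,t}\big|\le t^{2/7+\epsilon}$. Moreover, $\gamma_n$ contains a point with $\|z\|>r^*_{n,t}+t^{2/7-\epsilon}$ and a point with $\|z\|<r^*_{n,t}-t^{2/7-\epsilon}$.
\item The length $L_n$ of $\gamma_n$ satisfies $t^{5/7-\epsilon}\le L_n\le t^{5/7+\epsilon}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

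In \cite{N}, part (ii) is stated without a rate, and under the assumption that $t\ge e^{(\log n)^\alpha}$ for some $\alpha\in(0,1)$. That assumption implies ours, since it gives $\log n\le(\log t)^{1/\alpha}$.

\section{Proofs}

We work under $\Po$, and return to $\PP_{n,t}$ through \eqref{poisson}. Throughout, $n$ is large.

\subsubsection*{Case (i): the dilute phase}

By \eqref{lclt} and \eqref{tail}, $\max_z n\pi_t(z)\le(1+o(1))(\lambda_c/\lambda)\log2$. So there is $\rho=\rho(\lambda)<1/2$ such that $p(z)\le\rho$ for all $z$. A cluster of diameter larger than $c\log n$ contains a site with an occupied arm of length $s=\lfloor\frac c2\log n\rfloor$. The arms at a site do not depend on its colour, and $\sum_vp(v)\le\sum_v n\pi_t(v)=n$. By (P2), such a cluster exists with $\Po$-probability at most
\[
\sum_v p(v)\,C_1e^{-c_1s/L(\rho)}\le C_1\,n\,e^{-c_1s/L(\rho)}.
\]
This is less than $1/n$ if $c=c(\lambda)$ is large enough, and \eqref{poisson} concludes the proof.\qed

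\subsubsection*{Case (ii): the dense phase}

Write $R=r^*_{n,t}$, and let $h(z)=\|z\|-R$ be the signed distance to the circle $\partial S_R$. We take $\eta\in(0,\epsilon)$ small, depending only on $\epsilon$, and use the two scales
\[
k=\lfloor t^{2/7-2\eta}\rfloor\qquad\text{and}\qquad w=\lfloor t^{2/7+\eta}\rfloor.
\]
The constants $c,C>0$ may change from line to line and may depend on $\lambda'$ and $\eta$. The constants implicit in $O(\eta)$ are absolute.

\paragraph{The occupation probabilities.}
The hypotheses give $c\sqrt t\le R\le\sqrt{t\log n}=t^{1/2+o(1)}$. For $\|z\|\le t^{9/16}$, we can rewrite \eqref{lclt} as
\[
p(z)=1-2^{-e^{g(z)}},\qquad\text{with}\quad g(z)=-h(z)\,\frac{R+\|z\|}{t}+O(t^{-3/4}).
\]
Thus $p(z)-1/2$ has the sign of $g(z)$, and $|p(z)-1/2|\asymp\min(|g(z)|,1)$. For $\|z\|>t^{9/16}$, we have $h(z)>0$, and $p(z)\le ne^{-t^{1/8}/2}\le1/4$ by \eqref{tail}. It follows that, for every site $z$ with $|h(z)|\ge1$,
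\begin{equation}\label{far}
\tfrac12-p(z)\text{ has the sign of }h(z),\quad\text{and}\quad\big|\tfrac12-p(z)\big|\ge c\min\Big(\frac{|h(z)|}{\sqrt t},1\Big).
\end{equation}
It also follows that $|p(z)-1/2|\le\delta:=t^{-3/14+5\eta/4}$ whenever $|h(z)|\le2w$. By (P2), $L(1/2-\delta)=t^{2/7-5\eta/3+o(1)}\ge k$. So if $|h(v)|\le w$, the restriction of $\Po$ to $\Lambda_{2k}(v)$ is near-critical at scale $k$. By (P3) and (P4), uniformly over these $v$,
\begin{equation}\label{twoarm}
\Po\big(\cO_k(v)\cap\cV_k(v)\big)\asymp\Po(\cA_k(v))=t^{-1/14+O(\eta)}.
\end{equation}

\paragraph{Localization.}
Let $Y$ be the number of sites $v$ such that $|h(v)|\le w$ and $\cA_k(v)$ occurs.

\begin{lemma}\label{loc}
With $\Po$-probability at least $1-Ct^2e^{-ct^\eta}$, some interface surrounds $\partial S_{t^\epsilon}$, and every such interface lies in $\{|h|\le w+1\}$ and has length at most $6Y$.
\end{lemma}

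\begin{proof}
Set $s(v)=\lfloor t^\eta\rfloor$ if $\|v\|\le R/2$, and $s(v)=\lfloor t^{2/7}\rfloor$ otherwise. Call $v$ \emph{bad} if $h(v)\le-w$ and $v$ has a vacant arm of length $s(v)$, or if $h(v)\ge w$ and $v$ has an occupied arm of length $s(v)$.

Let $|h(v)|\ge w$. On $\Lambda_{s(v)}(v)$ the function $h$ has constant sign, with $|h|\ge R/4$ if $\|v\|\le R/2$, and $|h|\ge w/2$ otherwise. By \eqref{far}, each site of this rhombus has the colour that could make $v$ bad with probability at most $1/2-c$ in the first case, and at most $1/2-ct^{-3/14+\eta}$ in the second. The corresponding characteristic lengths are at most $C$ and $t^{2/7-4\eta/3+o(1)}$. In both cases, (P2) shows that $v$ is bad with probability at most $Ce^{-ct^\eta}$. All particles lie in $S_t$, so only the sites of $S_{t+1}$ can be bad. Hence there is no bad site with probability at least $1-Ct^2e^{-ct^\eta}$, and we now assume this.

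The hexagons of the infinite vacant cluster do not meet $S_{t^\epsilon}$, since the centre of a hexagon that did would be bad. The complement of their union therefore has a bounded component containing $S_{t^\epsilon}$. Its boundary is an interface that surrounds $\partial S_{t^\epsilon}$.

Let $\gamma$ be any such interface, and let $v$ be a site whose hexagon has a side on $\gamma$. The loop $\gamma$ meets the ray from the origin that points away from $v$, so it has a point at distance at least $\|v\|+t^\epsilon$ from $v$. Following the two sides of $\gamma$, we see that $\cA_s(v)$ occurs whenever $2s+1<\|v\|+t^\epsilon$. This applies to $s=s(v)$, and since $v$ is not bad, we get $|h(v)|<w$. It then applies to $s=k$ as well, so $v$ is counted by $Y$. Both claims on $\gamma$ follow.
\end{proof}

\paragraph{Junctions.}
A site $v$ is a \emph{junction} if, inside $\Lambda_{16w}(v)$, an occupied path joins a neighbour of $v$ to $\{h\le-2w\}$, and a vacant path joins a neighbour of $v$ to $\{h\ge2w\}$. It suffices to look for junctions in a sector where the radial direction is roughly horizontal.

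\begin{lemma}\label{junction}
If $|\arg v|\le\pi/6$ and $|h(v)|\le k/4$, then $v$ is a junction with $\Po$-probability at least $t^{-1/14-O(\eta)}$.
\end{lemma}

\begin{proof}
Let $\cK=\{(x,y):k\le x\le16w,\ |y|\le\theta x\}$. For $u=(x,y)\in\cK$, the scalar product of $u$ with $v/\|v\|$ is at least $x\cos\frac\pi6-|y|\ge3x/4$, and $\|u\|\le2x=o(\|v\|)$. Hence $\|v+u\|\ge\|v\|+x/2$ and $\|v-u\|\le\|v\|-x/2$, so that
\begin{equation}\label{cone}
h(v+u)\ge x/4\qquad\text{and}\qquad h(v-u)\le-x/4.
\end{equation}
By \eqref{far}, $p\le1/2$ on $v+\cK$ and $p\ge1/2$ on $v-\cK$.

From now on, coordinates are centred at $v$. Let $J$ be the integer with $2w\le2^Jk<4w$. Let $\cV'$ be the event that, for each $m\in\{k,2k,4k,\dots,2^Jk\}$,
\begin{itemize}
\item $[m,4m]\times[-\theta m,\theta m]$ has a vacant left-right crossing, and
\item $[m,2m]\times[-\theta m,\theta m]$ has a vacant top-bottom crossing.
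\end{itemize}
Let $\cO'$ be the event obtained by exchanging the colours and reflecting through $v$. The parallelograms lie in $\pm\cK$. By (P1) and the Harris inequality, $\cV'$ and $\cO'$ have probability at least $c_0^{J+1}$ for an absolute constant $c_0>0$. This is at least $t^{-O(\eta)}$, because $2^J\le8t^{3\eta}$.

The left-right crossing at scale $m$ meets the top-bottom crossings at scales $m$ and $2m$. For $m=k$, it also meets the top-bottom crossing in the definition of $\cV_k(v)$. So on $\cV_k(v)\cap\cV'$, a vacant path in $\Lambda_{16w}(v)$ joins a neighbour of $v$ to a site of $\cK$ with $x\ge8w$, where $h\ge2w$ by \eqref{cone}. The same reasoning applies to $\cO_k(v)\cap\cO'$. Thus $v$ is a junction when the four events occur.

It remains to combine them, which we do by Kesten's usual argument. Condition on the colours in the strip $\{|x|<k\}$, on which $\cO'$ and $\cV'$ do not depend. Then $\cO_k(v)$ and $\cO'$ are increasing events determined by $\{x\le-k\}$, while $\cV_k(v)$ and $\cV'$ are decreasing events determined by $\{x\ge k\}$. Applying the Harris inequality in each of these two independent half-planes, and averaging over the strip, we get
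\[
\Po\big(\cO_k(v)\cap\cO'\cap\cV_k(v)\cap\cV'\big)\ge\Po\big(\cO_k(v)\cap\cV_k(v)\big)\,\Po(\cO')\,\Po(\cV').
\]
The lemma now follows from \eqref{twoarm}.
\end{proof}

\paragraph{The count.}
Let $X^+$ and $X^-$ be the numbers of junctions in the two regions
\[
\{v:\ |\arg v|\le\pi/6,\ \ k/8\le\pm h(v)\le k/4\}.
\]
Each region contains $\asymp Rk$ sites, and the annulus $\{|h|\le w\}$ contains $\asymp Rw$ sites. Both numbers are $t^{11/14+O(\eta)}$. By Lemma \ref{junction} and \eqref{twoarm}, there is an absolute constant $A\ge2$ such that
\[
\Eo[X^\pm]\ge t^{5/7-A\eta}\qquad\text{and}\qquad\Eo[Y]\le t^{5/7+A\eta}.
\]
Apply \eqref{chernoff} with $m=16w$, so that $K=t^{4/7+O(\eta)}$. Outside an event of probability at most $3\exp(-t^{1/7-O(\eta)})$, we obtain
\begin{equation}\label{count}
X^+,X^-\ge\tfrac12\,t^{5/7-A\eta}\qquad\text{and}\qquad Y\le2\,t^{5/7+A\eta}.
\end{equation}
We fix $\eta<\epsilon/A$ small enough that this probability is at most $e^{-t^\eta}$.

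\paragraph{Conclusion.}
Assume that \eqref{count} and the conclusion of Lemma \ref{loc} hold. For each junction $v$, choose its two paths and join them through $v$. This gives a path from $\{h\le-2w\}$ to $\{h\ge2w\}$ which changes colour exactly once, across a side $e_v$ of the hexagon of $v$.

Let $\gamma$ be any interface surrounding $\partial S_{t^\epsilon}$. It lies in $\{|h|\le w+1\}$, so $\{h\le-2w\}$ is inside $\gamma$ and $\{h\ge2w\}$ is outside. The path through $v$ must therefore cross $\gamma$, and it can only do so where it changes colour. Hence
\[
e_v\subset\gamma\quad\text{for every junction }v.
\]
The three assertions follow.
\begin{enumerate}[(a)]
\item There is at least one junction, and distinct interfaces are disjoint. So the interface provided by Lemma \ref{loc} is the only one surrounding $\partial S_{t^\epsilon}$.
\item It lies in $\{|h|\le w+1\}$, and $w+1\le t^{2/7+\epsilon}$. Since $X^+$ and $X^-$ are positive, it has a point with $h\ge k/8-1$ and a point with $h\le-(k/8-1)$, and $k/8-1>t^{2/7-\epsilon}$.
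\item An edge is a side of two hexagons, so $X^+/2\le L_n\le6Y$. By \eqref{count}, $t^{5/7-\epsilon}\le L_n\le t^{5/7+\epsilon}$.
\end{enumerate}
Finally, by \eqref{poisson}, the $\PP_{n,t}$-probability that one of (a), (b), (c) fails is at most
\[
e\sqrt n\,\big(Ct^2e^{-ct^\eta}+e^{-t^\eta}\big)\le e^{-t^{\eta/2}},
\]
because $\log n=t^{o(1)}$. This proves the theorem, with $\kappa=\eta/2$.\qed

\begin{remark}
The second-moment argument of \cite{N1,N} also gives the finer statement that the length divided by its mean tends to $1$. This is not part of the main theorem of \cite{N}, and we have not pursued it.
\end{remark}

\end{document}
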